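\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator{\Lo}{Lo}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}

\title{Endpoint ergodic theorems for multiplicative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $w\ge0$ be a divisor bounded multiplicative function with positive lower mean on the primes, and form the averages
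\[
A_Nf(x)=\sum_{n\le N}w(n)f(T^nx)\Big/\sum_{n\le N}w(n).
\]
With no regularity assumed of $w$, we prove the pointwise ergodic theorem in every totally ergodic system, and in every system if $w$ has a limiting distribution in residue classes. The maximal function is of restricted weak type $(1,1)$. Convergence holds on $L\log\log^*L$, where $\log^*$ is the iterated logarithm, and on all of $L^1$ if $\sum_p(w(p)-1)^2/p<\infty$. The precise gain over $L\log\log^*L$ is found by iterating the partial sums of this series. Its exponent is sharp for sifted sets and for sums of two squares. The proof uses sieve majorants and martingales.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $w:\mathbb N\to[0,\infty)$ be multiplicative, and put $W(N)=\sum_{n\le N}w(n)$. Our subject is the averages
\[
A_Nf(x)=\frac1{W(N)}\sum_{n\le N}w(n)f(x-n),\qquad A^*f=\sup_N|A_Nf|,
\]
on $\Z$. We keep the same symbols for the ergodic averages, in which $f(x-n)$ becomes $f(T^nx)$, with $T$ an invertible measure preserving transformation of a standard probability space. Writing $\tau$ for the divisor function, we assume only that for some $B\ge2$,
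\begin{equation}\label{e:class}
w(n)\le\tau(n)^B,\qquad \sum_{p\le x}w(p)\log p\ge x/B\quad(x\ge B).
\end{equation}
Examples are the divisor functions $\tau_k$, the function $r_2/4$ counting representations as a sum of two squares, and squares of normalized Hecke eigenvalues of holomorphic newforms. So is the indicator of the integers composed of primes from an arbitrary set of positive lower relative density.

Does Birkhoff's theorem hold for such weights, and how close to $L^1$ does it hold? The second answer depends on the function
\[
D(x)=\sum_{p\le x}\frac{(w(p)-1)^2}{p}.
\]
Fix $t_0=t_0(B)$ so that $D(t)\le\log t$ for $t\ge t_0$. Let $D^*(t)$ be the number of times $D$ must be applied to $t$ to reach a number at most $t_0$, and set
\[
\Phi(t)=t\log(2+D^*(t)).
\]
We always have $D^*\le\log^*$, where $\log^*t$ counts the logarithms needed to bring $t$ down to $1$. If $D$ is bounded, so is $D^*$.

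\begin{theorem}\label{t:max}
There is a constant $C=C(B)$ such that for all $\lambda>0$, all finite $F\subset\Z$, and all $f\in\ell^1(\Z)$,
\begin{align}
|\{A^*\one_F>\lambda\}|&\le C|F|/\lambda,\label{e:rwt}\\
|\{A^*f>\lambda\}|&\le C\sum_x\Phi(|f(x)|/\lambda).\label{e:orl}
\end{align}
\end{theorem}

The second main theorem appears to be new even for bounded functions.

\begin{theorem}\label{t:pet}
Let $\Phi(|f|)$ be integrable. If $T$ is totally ergodic, then $A_Nf\to\int f$ almost everywhere. For an arbitrary $T$, the averages converge almost everywhere provided that
\begin{equation}\label{e:res}
\lim_{N\to\infty}\frac1{W(N)}\sum_{n\le N,\ n\equiv a\bmod q}w(n)\quad\text{exists for all $a,q$.}
\end{equation}
\end{theorem}

Finite rotations show that \eqref{e:res} is necessary. The factor $\log D^*$ is not an artifact of the proof. Define $D_0^*$ as $D^*$ was defined, starting from $D_0(x)=\sum_{p\le x,\ w(p)=0}1/p$.

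\begin{theorem}\label{t:sharp}
Suppose that $D_0$ is unbounded. Let $\psi\ge1$ be nondecreasing, with
\[
\psi(t)=o\Bigl(\frac{\log D_0^*(t)}{\log\log D_0^*(t)}\Bigr).
\]
Then every aperiodic system carries a function $f\ge0$ with $\int f\psi(f)<\infty$, for which $A^*f=\infty$ on a set of positive measure.
\end{theorem}

Condition \eqref{e:res} is classical for $\tau_k$ and $r_2$, and $D_0^*\asymp\log^*$ for $r_2/4$. We obtain these special cases.

\begin{corollary}
\begin{enumerate}
\item The averages weighted by $\tau_k$ converge almost everywhere, in every system, for $f\in L\log\log^*L$.
\item The averages $(\pi N)^{-1}\sum_{a^2+b^2\le N}f(T^{a^2+b^2}x)$ converge almost everywhere, for all systems and all $f\in L(\log\log^*L)^\alpha$, if and only if $\alpha\ge1$.
\item If $\sum_p(w(p)-1)^2/p<\infty$, then $A^*$ is of weak type $(1,1)$. When every $w(p)$ is $0$ or $1$, the converse holds.
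\end{enumerate}
\end{corollary}

Two points are left open. Even when $D=D_0$, the upper and lower bounds differ by a factor $\log\log D^*$. Also, Theorem~\ref{t:sharp} needs primes at which $w$ vanishes, so we do not decide whether the divisor function is a good weight on $L^1$.

Ergodic theorems with arithmetic weights begin with Bourgain \cite{B} and Wierdl \cite{W}. They can fail on $L^1$, as Buczolich and Mauldin \cite{BM} showed for the squares and LaVictoire \cite{LaV} for the primes. Trojan \cite{Tr} proved convergence along the primes on $L(\log L)^2\log\log L$. Our starting point is the paper of Lacey, Mousavi and Rahimi \cite{LMR}, which proves endpoint sparse bounds for the primes. Their form of \eqref{e:rwt} loses two logarithms of $\lambda$, or one under the Generalized Riemann Hypothesis.

For multiplicative weights, Berkes, M\"uller and Weber \cite{BMW} proved the strong law of large numbers under conditions implied by \eqref{e:class}. Motivated by this, Cuny and Weber \cite{CW} proved the ergodic theorem for $\tau$ on $L^p$, $p>1$. They reached $L^1$ for certain absolutely convergent divisor sums, such as $|\mu|$. Kim \cite{K} treated $\tau_k$ and squares of Hecke eigenvalues, and Giannitsi \cite{G} proved sparse bounds for $\tau$. Fornal and Krause \cite{FK} proved double recurrence for $\tau$ and $r_2$. These arguments for unbounded weights need a precise approximation to the exponential sums of $w$, which \eqref{e:class} does not provide. Bounded multiplicative weights, normalized by $N$, are considered by Frantzikinakis and Host \cite{FrH}. Buczolich \cite{Bu} reached $L^1$ for the additive weight counting prime factors. We know of no published estimate beyond $L^p$, $p>1$, for $\tau$ or $r_2$.

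\smallskip
For Theorem~\ref{t:max}, we majorize $w$ by a truncated Euler product $\Omega_R$ and an error with small correlations. The product is the analog of the Low kernel of \cite{LMR}, which is a sum over smooth denominators. The majorant combines a decomposition of Erd\H os \cite{E}, used for this purpose by Matthiesen \cite{Ma}, with the Brun--Hooley sieve \cite{FH}. The error is treated by Fefferman's method, as in \cite{UZ,Ch}.

If the position of $x$ were independent of its residues, the averages formed from $\Omega_R$ would be a martingale. The main work, in \S\ref{s:terms}, is to show that this independence holds well enough for a maximal function. Lemma~\ref{l:transfer} does so on every interval, for primes that are small compared with its length. Lemma~\ref{l:low} does so on most intervals, for arbitrarily large primes, as long as $D$ stays small. Theorem~\ref{t:pet} rests on a bilinear decomposition over many ranges of primes, in the manner of Matom\"aki and Radziwi\l\l{} \cite{MR}. Theorem~\ref{t:sharp} uses nested moduli, an idea from \cite{BM,LaV}, arranged here along a tree.

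\section{Notation}\label{s:not}

Constants $c,C$, and those implied by $\ll$, depend only on $B$ unless we say otherwise. Fix a large integer $b=b(B)$, then a much larger number $R_0$, and set $R_{k+1}=R_k^b$. Exponents $C$ on logarithms do not depend on $b$. Write $e(t)=e^{2\pi it}$, and
\[
\eps_p=w(p)-1,\qquad V(N)=\prod_{p\le N}(1+\eps_p/p),\qquad w_0(n)=\prod_{p\mid n}w(p).
\]
Shiu's theorem \cite{Sh} needs only the first half of \eqref{e:class}. It states that
\begin{equation}\label{e:shiu}
\sum_{\substack{N-Y<n\le N\\ n\equiv a\bmod q}}w(n)\ll\frac{Y\,V(N)}{\phi(q)},\qquad (a,q)=1,\quad q\le\sqrt Y,\quad\sqrt N\le Y\le N.
\end{equation}
In the other direction, the integers $mp$ with $m\le N^{1/3}$ and $p>\sqrt N$ give
\begin{equation}\label{e:lower}
W(N)\ge\sum_{n\le N}\mu^2(n)w(n)\gg\frac N{\log N}\sum_{m\le N^{1/3}}\frac{\mu^2(m)w(m)}m\gg NV(N).
\end{equation}
Here the last sum is at least $\frac12\prod_{p\le N^c}(1+w(p)/p)$, by Markov's inequality for $\log m$.

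The letter $z$ denotes a profinite integer, and $\E,\PP$ refer to Haar measure on $\Zh$. With $c_q$ the Ramanujan sum and $P(R)=\prod_{p\le R}p\le e^{2R}$, put
\[
\Omega_R(z)=\frac1{V(R)}\prod_{p\le R}(1+\eps_p\one_{p\mid z})=\sum_{q\mid P(R)}\rho(q)c_q(z),\qquad\rho(q)=\prod_{p\mid q}\frac{\eps_p}{p+\eps_p}.
\]
Then $\Omega_R\ge0$, $\E\Omega_R=1$, $|\rho(q)|\le\tau(q)^C/q$, and $w_0=V(N)\Omega_N$ on $[1,N]$. Moreover
\begin{gather}
\mathfrak S_R(h):=\E\,\Omega_R(z)\Omega_R(z+h)=\prod_{p\le R}(1+\rho(p)^2c_p(h))\le e^{CD(R)},\label{e:sing}\\
\E\,\Omega_R^r+\frac1N\sum_{1\le n\le N}\Omega_R(n)^r\ll_r(\log R)^{C_r}\qquad(r,N\ge1).\label{e:mom}
\end{gather}

We use the lemma of Stein and Weiss \cite{SW} in this form. Suppose that $g_i\ge0$, $\sum m_i\le1$, and $|\{g_i>s\}|\le a_i/s$ for $m_i\le s\le1$. Splitting $g_i$ at heights $m_i$ and $1$ gives
\begin{equation}\label{e:sw}
\Bigl|\Bigl\{\sum_ig_i>2\Bigr\}\Bigr|\le\sum_ia_i(2+\log1/m_i).
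\end{equation}

There are two dyadic grids on $\Z$ such that, for $N$ a power of two, every $[x-N,x]$ lies in an interval of length $4N$ from one of them. The letters $I,J$ denote intervals of a fixed grid, and $\langle f\rangle_I$ is the mean of $f$ on $I$. The \emph{level} of $I$ is the integer $m=m(I)\ge0$ with $R_m\le\log|I|<R_{m+1}$, if there is one. Given $f\ge0$, call $I$ \emph{good} if $\langle f\rangle_{I'}\le1$ for all $I'\supset I$. Call $x$ good if $\{x\}$ is. At most $\|f\|_1$ points are not good. For a kernel $K$ on $\Zh$, write
\[
K_If(z)=\frac1{|I|}\sum_{y\in I}K(z-y)f(y).
\]
For fixed $z$, this is a dyadic martingale in $I$. Finally, $\Omega^{(k)}=\Omega_{R_k}$.

\section{Approximations of the Kernel}\label{s:approx}

We begin with Brun's pure sieve, stated for arbitrary bounded functions.

\begin{lemma}\label{l:brun}
For each $p\le R$, let $\mathcal A_p$ be a set of at most $\kappa$ residues mod $p$. Suppose $|F|\le1$, and that $F(z)$ depends only on the set $S(z)$ of pairs $(p,\alpha)$ with $z\equiv\alpha\in\mathcal A_p$ mod $p$. Let $k\ge20\kappa\sum_{p\le R}1/p$ be an integer. Then the mean of $F$ over any $X$ consecutive integers of a class $a$ mod $d$ is
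\[
\E(F\mid z\equiv a\bmod d)+O\bigl(2^{-k}+(3R^2)^k/X\bigr).
\]
\end{lemma}

\begin{proof}
The primes dividing $d$ are frozen, and can be omitted. M\"obius inversion gives $F=\sum_{U\subset S}\tilde F(U)$ with $|\tilde F(U)|\le2^{|U|}$. Keep the terms with $|U|<k$. The error is at most $3^k\binom{|S|}k$, since $\binom sj\le\binom sk\binom kj$ for $j\le k\le s$. This bound has expectation at most $3^k(\kappa\sum1/p)^k/k!\le2^{-k}$. Each of the at most $R^{2k}$ conditions $U\subset S$ with $|U|\le k$ holds on the progression with its expected frequency, up to $1/X$.
\end{proof}

Suppose that $N$ is large, $\kappa\le2$, and
\begin{equation}\label{e:R}
(\log N)^b\le R\le\exp((\log\log N)^5).
\end{equation}
Taking $k=\lceil\sqrt{\log N}\,\rceil$, we find for any interval $\mathcal X\subset[1,N]$ that
\begin{equation}\label{e:brun}
\sum_{n\in\mathcal X,\ n\equiv a\bmod d}F(n)=|\mathcal X|\,\E(F\one_{z\equiv a\bmod d})+O\bigl(2^{-\sqrt{\log N}}N/d+N^{1/10}\bigr).
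\end{equation}

As $w$ is unbounded, we need a majorant for each truncation of it.

\begin{lemma}\label{l:maj}
Assume \eqref{e:R}. For $1\le\lambda\le(\log N)^b$ there are real functions $\mathcal E_\lambda$, supported on $[1,N]$, such that
\begin{gather}
\min(\Omega_N,\lambda)\le C\Omega_R+\mathcal E_\lambda\quad\text{on }[1,N],\label{e:ma}\\
\sum_{n\le N}\bigl(\min(\Omega_N(n),\lambda)^2+\mathcal E_\lambda(n)^2\bigr)\ll N\,\E\min(\Omega_N,\lambda)^2,\label{e:mb}\\
\Bigl|\sum_n\mathcal E_\lambda(n)\mathcal E_{\lambda'}(n+h)\Bigr|\le NR^{-1/2}\qquad(h\ne0).\label{e:mc}
\end{gather}
\end{lemma}

\begin{proof}
Let $\sigma$ and $S$ be the sets of prime divisors of $z$ in $[1,R]$ and in $(R,N]$. Fix $\sigma$ for now, and regard $F=\min(\Omega_N,\lambda)$ as a function of $S$. With $B_1=2^B$, we have $F(S\cup\{p\})\le B_1F(S)$.

Put $\delta=1/100$, $\theta_p=\log p/\log N$ and $\theta(S)=\sum_{p\in S}\theta_p$. For $i\ge0$, the $i$th block consists of the primes $p>R$ with $2^{-i-1}<\theta_p\le2^{-i}$. The sum of $1/p$ over a block is bounded. Let $S_i$ be the part of $S$ in the $i$th block, and $S^u=\bigcup_{i\ge u}S_i$. Fix a large absolute $i_0$, and for $u\ge i_0$ define
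\[
\nu_u(S)=\sum_{\substack{U\subset S^u\\ \theta(U)\le\delta}}F(U)\prod_{i\ge u}\beta_i(S_i\setminus U),\qquad\beta_i(Y)=\sum_{Y'\subset Y,\ |Y'|\le2i}(-1)^{|Y'|}.
\]
We have $\beta_i(\emptyset)=1$, and otherwise $\beta_i(Y)=\binom{|Y|-1}{2i}\in[0,4^{|Y|-i}]$. So $\nu_u\ge0$, and $\nu_u(S)\ge F(S^u)$ if $\theta(S^u)\le\delta$. Let $j_{i_0}=0$, let $j_u=\lfloor\delta2^{u-1}\rfloor$ for $u>i_0$, and set
\[
\nu(S)=\sum_{u\ge i_0}B_1^{2^u}\bigl(\theta(S^{u-1})/\delta\bigr)^{j_u}\nu_u(S).
\]
This is a linear combination of functions $\one_{q\mid z}$, with $q\le N^{3\delta}$ squarefree and coprime to $P(R)$. For an integer $n\in[1,N]$ we have $\theta(S)\le1$, so $|S\setminus S^u|\le2^u$. Taking the least $u\ge i_0$ with $\theta(S^u)\le\delta$, we see that $\nu\ge F$ on $[1,N]$.

We claim that $\nu\le\Psi$, for a function $\Psi$ with
\begin{equation}\label{e:Psi}
\|\Psi\|_r\ll\|F\|_r\quad(r=1,2),\qquad\Psi(S\cup\{p\})\le C\Psi(S),\qquad\Psi(\emptyset)\ll\lambda.
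\end{equation}
The norms are for the Haar distribution of $S$. Sort the sets $U$ by the set $\mathcal J$ of blocks in which they differ from $S^u$. This gives
\[
\nu_u\le\Psi_u:=\sum_{\mathcal J}F\Bigl(S^u\setminus\bigcup_{i\in\mathcal J}S_i\Bigr)\prod_{i\in\mathcal J}4^{-i}(8B_1)^{|S_i|}.
\]
The $S_i$ are independent, and each is empty with probability $\gg1$. So the first factor has norm at most $C^{u+|\mathcal J|}\|F\|_r$, and $\|\Psi_u\|_r\ll C^u\|F\|_r$. Next let $X_u=2^u\theta(S^{u-1})$. For $t\ge1$ we have $(\theta(S^{u-1})/\delta)^{j_u}\le t^{-j_u}e^{tX_u}$. Adding a prime to $S$ multiplies $\Psi_u$ by at most $8B_1$. Expanding $e^{rtX_u}$ over subsets of $S^{u-1}$ therefore gives
\[
\E(\Psi_ue^{tX_u})^r\le\E\Psi_u^r\prod_{\theta_p\le2^{1-u}}\Bigl(1+\frac{C(e^{rt2^u\theta_p}-1)}p\Bigr)\ll_t\E\Psi_u^r,
\]
by Mertens' estimate. So $\Psi=\sum_uB_1^{2^u}t^{-j_u}e^{tX_u}\Psi_u$ satisfies \eqref{e:Psi} once $t$ is a large constant.

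Let $\mathcal E=\nu-\E(\nu\mid\sigma)$, and let $\mathcal E_\lambda$ be its restriction to $[1,N]$. By \eqref{e:Psi}, $\E(\nu\mid\sigma)\ll\E(\Omega_N\mid\sigma)=\Omega_R$. This is \eqref{e:ma}.

Let $\mathcal E'$ correspond to $\lambda'$. For fixed $\sigma$, expand $\mathcal E$ and $\mathcal E'$ in the orthogonal products $\prod_{p\in U}(\one_{p\mid z}-1/p)$, $U\ne\emptyset$. The correlation coefficient of one factor with its translate by $h$ is $1$ if $p\mid h$, and $-1/(p-1)$ otherwise. The terms with $p\in U$ have total squared norm $\ll\|\Psi\|_2^2/p$. Hence for $0<|h|<N$,
\[
|\E\,\mathcal E(z)\mathcal E'(z+h)|\ll\E\Omega_N^2\cdot\Bigl(\frac1R+\sum_{p\mid h,\ p>R}\frac1p\Bigr)\ll\frac{(\log N)^C}R.
\]
Also $\E\mathcal E^2\le\E\nu^2\ll\E F^2$.

It remains to pass from $\Zh$ to $[1,N]$. By M\"obius inversion and \eqref{e:Psi}, the coefficient of $\one_{q\mid z}$ in $\nu$ or $\mathcal E$ is a function of $\sigma$ of size $\ll\lambda\tau(q)^C$. Apply \eqref{e:brun} to each pair $q,q'$, with $d=[q,q']$ and $\mathcal A_p=\{0,-h\}$. The total error is $O(N/R)$. This proves \eqref{e:mc}. It proves \eqref{e:mb} as well, because $\E F^2\gg(\log N)^{-C}$ by the Paley--Zygmund inequality.
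\end{proof}

Until \S\ref{s:max}, we replace $A_N$ by
\[
M_Nf(x)=\frac1N\sum_{n\le N}\Omega_N(n)f(x-n),\qquad M^*f=\sup_{N=2^j}M_Nf.
\]
We take $f\ge0$ finitely supported, with all nonzero values at least $e^{R_0}$. Let $f_k$ be the part of $f$ where $R_k\le\log f<R_{k+1}$, and $f_{<l}=\sum_{k<l}f_k$.

\begin{proposition}\label{p:model}
Outside a set of size $O(\|f\|_1)$ we have
\begin{equation}\label{e:model}
M^*f(x)\ll1+\sup_{I\ni x}\sum_{k\le m(I)}\Omega^{(m(I)+2)}_If_k(x),
\end{equation}
where $I$ ranges over both grids.
\end{proposition}

\begin{proof}
Throughout, $N$ is a power of two. We first check that for $H\ge e^{R_0}$,
\begin{equation}\label{e:diag}
\sum_{N\ge H}\frac HN\,\E\min(\Omega_N,N/H)^2\ll1.
\end{equation}
The terms with $N>H^2$ are controlled by \eqref{e:mom}. For $N\le H^2$, the event that no prime in $(N,H^2]$ divides $z$ is independent of $\Omega_N$ and has probability $\gg1$. On it, $\Omega_N\ll\Omega_{H^2}$. So we may replace $\Omega_N$ by $\Omega_{H^2}$, and then the sum is $\ll\E\Omega_{H^2}=1$.

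At scale $N$, use Lemma~\ref{l:maj} with $R=R_{m+2}$, where $m$ is the level of the intervals of length $4N$. For $y$ with $H=f(y)>0$, discard the points $y+n$ with $1\le n\le H$. For each $N$ with $1\le N/H\le(\log N)^b$, discard also those with $n\le N$ and $\Omega_N(n)>N/H$. By \eqref{e:mb} and \eqref{e:diag}, these are $O(H)$ points in all. Finally, discard the $O(\|f\|_1)$ points $x$ at which $\sum_{|y-x|\le2N}f(y)>N$ for some $N$.

At a remaining point, the only $y$ that contribute to $M_Nf$ lie in
\[
\mathcal Y_N=\Bigl\{y:0<f(y)\le N,\ \sum_{|y'-y|\le N}f(y')\le N\Bigr\}.
\]
For these $y$, put $\lambda(y)=\min(N/f(y),(\log N)^b)$. The kernel at $x-y$ is at most
\[
C\Omega_R+\mathcal E_{\lambda(y)}+\Omega_N\one_{\Omega_N>(\log N)^b}.
\]
The first term is accounted for in \eqref{e:model}. By \eqref{e:mom}, the third contributes a function of $\ell^1$ norm $\ll(\log N)^{-2}\|f\|_1$. By \eqref{e:mb} and \eqref{e:mc}, the second contributes a function of squared $\ell^2$ norm
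\[
\ll\sum_{y\in\mathcal Y_N}f(y)\Bigl(\frac{f(y)}N\,\E\min(\Omega_N,N/f(y))^2+(\log N)^{-2}\Bigr).
\]
Both bounds sum over $N$ to $O(\|f\|_1)$. Chebyshev's inequality completes the proof.
\end{proof}

The cutoff in \eqref{e:model} depends on the scale. We exchange it for one that depends on the height of $f$. Put $\Delta^{(l)}=\Omega^{(l+3)}-\Omega^{(l+2)}$ and $m=m(I)$. Telescoping, the sum in \eqref{e:model} is at most $\Hi_I+\Tr_I+\Lo_I$, where
\begin{gather*}
\Hi_I=\sum_{1\le l<m}\Delta^{(l)}_If_{<l},\qquad
\Tr_I=\sum_{m-3\le k\le m}\bigl(\Omega^{(k+2)}_If_k+\Omega^{(k+3)}_If_k\bigr),\\
\Lo_I=\sum_{k\le m-4}\Omega^{(k+3)}_If_k.
\end{gather*}

\section{Properties of the High, Transition and Low Terms}\label{s:terms}

\subsection{The High and Transition Terms}
Here the period of the kernel can be far longer than $I$. The next lemma shows that Doob's inequality survives.

\begin{lemma}\label{l:transfer}
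Let $R_0\le R'\le R$, and let $K$ be $\Omega_{R'}$ or $\Omega_R-\Omega_{R'}$. Let $L$ be a power of two with $R^{1/b^3}\le\log L\le R$, and let $1/\log R\le\lambda\le1$. Let $\mathcal J$ be the partition of $\Z$ into the maximal intervals which are not good for $f$ or have length $L$. Then
\[
\Bigl|\Bigl\{x\text{ good}:\sup_{I\ni x,\ |I|\ge L}|K_If(x)|>\lambda\Bigr\}\Bigr|\ll\frac1\lambda\sum_{J\in\mathcal J}|J|\,\E\Bigl(|K_Jf|-\frac\lambda8\Bigr)_++\frac{\|f\|_1}R.
\]
\end{lemma}

\begin{proof}
Let $L^*$ be the least power of two exceeding $e^{2R}$. Consider the condition that $|K_If(x)|>\lambda/4$ for some good $I\ni x$ with $|I|\ge L^*$. On each interval of length $L^*$ it is periodic mod $P(R)$, so its frequency is at most twice its Haar probability. By Doob's inequality for the martingale stopped at $\mathcal J$, it holds on an acceptable set.

Let $\eta=1/(10b^3)$ and $K'=K\one_{|K|\le R^\eta}$. By \eqref{e:mom}, the mean of $|K-K'|$ is at most $R^{-10}$, both on $\Zh$ and on every set $0<|n|\le N$. Good points lie outside the support of $f$, and there are $O(R)$ scales between $L$ and $L^*$. So we may replace $K$ by $K'$ at these scales, with an error of at most $\lambda/4$ off an acceptable set.

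Fix a good interval $I_*$ of length $L$. Let $I_n\supset I_*$ have length $2^{-n}L^*$, and put $X_n(z)=K'_{I_n}f(z)$. We must count the $x\in I_*$ with $|X_0(x)|\le\lambda/2$ and $\max_n|X_n(x)|>3\lambda/4$. There are none unless some $\langle f\rangle_{I_n}>R^{-2\eta}$. The intervals $I_*$ of that kind have total length at most $R^{2\eta}\|f\|_1$.

Write the indices $n$ in base $g=\lceil R^\eta\rceil$, with $s=2/\eta$ digits. A \emph{block of stage $i$} is the set of indices with given first $i-1$ digits, and last $s-i$ digits zero. Put $\gamma=\lambda/(4s)$ and $\alpha_i=\lambda/2+i\gamma$. Reveal the digits of the maximizing $n$ one at a time. We find a stage $i$, and a block of that stage with least element $n'$, for which
\begin{equation}\label{e:up}
|X_{n'}(x)|\le\alpha_{i-1},\qquad\max_{n\text{ in the block}}|X_n(x)|>\alpha_i.
\end{equation}

Fix the block. For each $n$ in it, choose $r=\lceil R^{3\eta}\rceil$ independent points $y_j\in I_n$, with probabilities proportional to $f$. Set $X_n'(z)=\langle f\rangle_{I_n}r^{-1}\sum_jK'(z-y_j)$, or $X'_n=0$ if $f$ vanishes on $I_n$. Since $\langle f\rangle_{I_n}\le1$, Hoeffding's inequality shows for each $z$ that $|X_n'(z)-X_n(z)|\le\gamma/6$ throughout the block, except with probability $R^{-10}$. Lemma~\ref{l:brun} applies to any event defined by the $X'_n$, with $\kappa=gr$ and $k=\lceil R^{5\eta}\rceil$. Its error is $O(R^{-10})$, because $\log L\ge R^{10\eta}$. So, up to $O(R^{-10})$, the frequency of \eqref{e:up} in $I_*$ is at most
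\[
\PP\Bigl(|X_{n'}|\le\alpha_{i-1}+\gamma/3,\ \max_{n\text{ in the block}}|X_n|>\alpha_i-\gamma/3\Bigr).
\]
The blocks of one stage occupy disjoint ranges of indices. Summed over them, these probabilities are at most the expected number of upcrossings of $[\alpha_{i-1}+\gamma/3,\alpha_i-\gamma/3]$ by $|X_n|$. Now sum over $I_*$, and use Doob's upcrossing inequality for the stopped martingale. Each of the $s=O(1)$ stages contributes at most $3\gamma^{-1}\sum_J|J|\,\E(|K'_Jf|-\lambda/2)_+$. The accumulated errors, including that of returning from $K'$ to $K$, are $O(\|f\|_1/R)$.
\end{proof}

\begin{lemma}\label{l:high}
Outside a set of size $O(\|f\|_1)$, we have $\sup_{I\ni x}(|\Hi_I(x)|+\Tr_I(x))\le9$.
\end{lemma}

\begin{proof}
A point that is good for $f$ is good for $f_k$ and $f_{<l}$. For the Transition term, apply Lemma~\ref{l:transfer} to $f_k$, with $R=R_{k+3}$, $\lambda=1$, and $L$ the least length of level $k$. The right side is $O(\|f_k\|_1)$ for each of the two kernels, and we sum over $k$.

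For the High term, apply the lemma to $f_{<l}$ and $K=\Delta^{(l)}$. Here $R=R_{l+3}$, $R'=R_{l+2}$, $\lambda=2^{-l}$, and $L$ is the least length of level $l+1$. For $J\in\mathcal J$,
\[
\E|K_Jf_{<l}|^2=|J|^{-2}\sum_{y,y'\in J}f_{<l}(y)f_{<l}(y')\,(\mathfrak S_R-\mathfrak S_{R'})(y-y').
\]
Let $j=\lceil\sqrt{R'}\rceil$. If $h$ has fewer than $j$ prime factors in $(R',R]$, then \eqref{e:sing} gives $(\mathfrak S_R-\mathfrak S_{R'})(h)\ll(\log R)^C/\sqrt{R'}$. The number of other $|h|<|J|$ is at most
\[
1+\frac{2|J|}{j!}\Bigl(\sum_{R'<p\le R}\frac1p\Bigr)^j\le3|J|e^{-R_{l+1}}.
\]
As $f_{<l}\le e^{R_l}$ and $\langle f_{<l}\rangle_J\le2$, we get $\E|K_Jf_{<l}|^2\ll R_l^{-1}\langle f_{<l}\rangle_J$. Using $(t-\lambda/8)_+\le8t^2/\lambda$, the lemma gives the bound $O(4^lR_l^{-1}\|f\|_1)$. This is summable in $l$.
\end{proof}

\subsection{The Low Terms}
Now the period of the kernel is much shorter than $I$, but it changes with the level of $I$. The stopping events at one level can then be correlated with the position of $x$ at finer levels. This correlation is the source of Theorem~\ref{t:sharp}. We show that it is negligible while $D$ is small.

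\begin{lemma}\label{l:low}
There is a constant $c_0>0$ with this property. Suppose that $D(R_{n_1})\le c_0\log R_{n_0}$. Let $F_n\ge0$, $n_0\le n\le n_1$, be finitely supported, and set $S_I=\sum_{n<m(I)}\Omega^{(n)}_IF_n$. Then for all $\lambda>0$,
\[
\Bigl|\Bigl\{x:\sup_{I\ni x}S_I(x)>\lambda\Bigr\}\Bigr|\le\frac6\lambda\sum_n\|F_n\|_1.
\]
\end{lemma}

\begin{proof}
Put $F=\sum F_n$ and $\mathfrak m=\|F\|_1$. Goodness refers to $F$. Regard all levels above $n_1$ as the single level $n_1+1$. For $h\in\Zh^r$, $1\le\lambda\le2$, and $n_0<m\le n_1+1$, define functions of $(t,z)\in\Z\times\Zh$ by
\[
Z_m=\max_{i\le r}\,\sup\{S_I(z+h_i):I\ni t\text{ good},\ m(I)\ge m\},\qquad U_m=\one_{Z_m>\lambda}.
\]
An empty supremum is zero, and $U_{n_1+2}=0$. For fixed $z$, the numbers $S_I(z)$ are dominated by the martingale $\sum_n\Omega^{(n)}_IF_n(z)$. So Doob's inequality gives
\begin{equation}\label{e:doob}
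\sum_t\PP(Z_m(t,\cdot)>1)\le r\mathfrak m.
\end{equation}
We need this estimate on the diagonal $z=t$. Set
\[
\Disc U=\sum_t\bigl(U(t,t)-\E U(t,\cdot)\bigr),\qquad\delta_m(r)=\frac1{\mathfrak m}\sup_{h\in\Zh^r}\int_1^2|\Disc U_m|\,d\lambda.
\]
With $\eta_m=R_{m-1}^{-1/12}$, we will prove that
\begin{equation}\label{e:rec}
\delta_m(r)\le\delta_{m+1}(r)+Cr\eta_m+C\sqrt r\,\bigl(r^2\eta_m+\delta_{m+1}(2r)\bigr)^{1/2}.
\end{equation}
Since $\eta_{m+1}\le\eta_m^3$ and $R_0$ is large, downward induction then gives $\delta_m(r)\le r^2\eta_m^{1/3}$ for all $r$. Take $m=n_0+1$, $r=1$ and $h=0$. At most $2\mathfrak m$ good points have $\sup_IS_I(x)>2$, and at most $\mathfrak m$ points are not good. The lemma follows by homogeneity.

\smallskip\noindent\emph{Removing one level.}
Let $P=P(R_{m-1})$, $\ell=\lfloor R_{m-1}\rfloor$, and let $L$ be the least length of level $m$. Then $\ell P/L\le\eta_m$. Define $Y$ as $U_m$ was defined, but using only the intervals of level $m$. It has period $P$ in $z$. Both $Y$ and $U_{m+1}$ are constant in $t$ on intervals of length $L$. Let $\bar U$ be the mean of $U_{m+1}$ over $z+P\Zh$, and $u=U_{m+1}-\bar U$. Then
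\[
U_m=U_{m+1}+Y(1-\bar U)-Yu,\qquad\E(Yu)=0.
\]
By periodicity and \eqref{e:doob}, we have $|\Disc Y(1-\bar U)|\le\eta_mr\mathfrak m$ and $\sum_tY(t,t)\le2r\mathfrak m$.

Let $\tilde u(t,z)=\ell^{-1}\sum_{0\le j<\ell}u(t,z+jP)$. On an interval of length $L$, shifting the second variable by $jP$ changes the sum of $(Yu)(t,t)$ by at most $2jP\,\E Y$. Therefore
\[
\Bigl|\sum_t(Yu)(t,t)\Bigr|\le2\eta_mr\mathfrak m+(2r\mathfrak m)^{1/2}\Bigl(\sum_t\tilde u(t,t)^2\Bigr)^{1/2}.
\]
Now $\tilde u(t,z)=\int U_{m+1}(t,z+g)\,d\varsigma(g)$, where $\varsigma$ is a signed measure of total mass zero and total variation at most $2$. Indicators satisfy $UU'=U+U'-\max(U,U')$. So
\[
\tilde u(t,z)^2=-\iint\max\bigl(U_{m+1}(t,z+g),U_{m+1}(t,z+g')\bigr)\,d\varsigma(g)\,d\varsigma(g').
\]
The integrand is the function $U_{m+1}$ belonging to the $2r$-tuple $(h+g,h+g')$. Hence $\int_1^2|\Disc\tilde u^2|\,d\lambda\le4\mathfrak m\,\delta_{m+1}(2r)$. To get \eqref{e:rec}, it remains to show that
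\begin{equation}\label{e:haar}
\int_1^2\sum_t\E\,\tilde u^2\,d\lambda\ll r^2\eta_m\mathfrak m.
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{e:haar}.}
Replace $U_{m+1}$ by $\varphi=\min(1,(Z_{m+1}-\lambda)_+/\eta_m)$. At any $(t,z)$ they differ only for $\lambda$ in a set of length $\eta_m$. By \eqref{e:doob}, the cost is $O(r\eta_m\mathfrak m)$. Revealing the residues of $z$ one prime at a time, write
\[
\varphi-\bar\varphi=\sum_{R_{m-1}<p\le R_{n_1}}d_p.
\]
The martingale differences $d_p$ are orthogonal, and so are their averages $\tilde d_p$ over the shifts $jP$.

Fix $p$. Let $\Omega^{(n),p}$ be $\Omega^{(n)}$ with its normalized factor at $p$ omitted. For $a\in\Z/p\Z$, put
\begin{gather*}
H_I(z,a)=\frac1{|I|}\sum_{n:R_n\ge p}\ \sum_{y\in I,\ y\equiv a\bmod p}F_n(y)\,\Omega^{(n),p}(z-y),\\
G_t(a)=\Bigl\|\sup_{I\ni t\text{ good}}H_I(\cdot,a)\Bigr\|_{L^2(\Zh)}.
\end{gather*}
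Changing the residue of $z$ mod $p$ from $a$ to $a'$ changes $S_I(z)$ by at most $2|\eps_p|(H_I(z,a)+H_I(z,a'))$. So the conditional $L^2$ norm of $d_p$ on the class $a$ mod $p$ is at most
\[
\frac{2|\eps_p|}{\eta_m}\sum_{i\le r}\Bigl(G_t(a+h_i)+\frac1p\sum_{a'}G_t(a')\Bigr).
\]
The $\ell$ shifts $jP$ are distinct mod $p$. By Young's inequality, averaging over them maps $\ell^{3/2}(\Z/p\Z)$ to $\ell^2(\Z/p\Z)$ with norm at most $\ell^{-1/6}$. So does averaging over all residues. Thus
\[
\E\,\tilde d_p^{\,2}\ll\frac{r^2}{\eta_m^2\,\ell^{1/3}}\cdot\frac{\eps_p^2}p\,\|G_t\|_{3/2}^2.
\]
Let $J(t)$ be the largest interval containing $t$ that is not good, or $\{t\}$ if there is none. Then $\langle F\rangle_{J(t)}\le2$, and for good $I$, $H_I$ is the mean of $H_{J(t)}$ over $t\in I$. The dyadic maximal operator, acting in each coordinate, is bounded on $\ell^2(\Z;\ell^{3/2}(L^2))$. This is the lattice form of the Fefferman--Stein inequality \cite{RdF}. With $D=D(R_{n_1})$, the bound \eqref{e:sing} gives
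\[
\sum_t\|G_t\|_{3/2}^2\ll\sum_t\Bigl(\sum_a\|H_{J(t)}(\cdot,a)\|_2\Bigr)^2\le e^{CD}\sum_t\langle F\rangle_{J(t)}^2\le2e^{CD}\mathfrak m.
\]
Summing over $p$, we obtain $O(r^2\eta_m^{-2}\ell^{-1/3}De^{CD}\mathfrak m)$. Here $\ell^{-1/3}\ll\eta_m^4$, and $De^{CD}\le\eta_m^{-1}$ if $c_0$ is small. This proves \eqref{e:haar}.
\end{proof}

\section{Proofs of the Maximal Inequalities}\label{s:max}

\begin{proof}[Proof of Theorem~\ref{t:max}]
We first prove both inequalities for $M^*$. Let $f\ge0$ be finitely supported. By \eqref{e:shiu} for $w_0$, the part of $f$ below $e^{R_0}$ contributes $O(1)$ to $M^*f$, and we remove it. By Proposition~\ref{p:model} and Lemma~\ref{l:high}, only the Low term is left.

Let $n(0)=3$, and let $n(i+1)$ be the least $n$ with $D(R_n)>c_0\log R_{n(i)}$, or $\infty$ if there is none. Put $F_n=f_{n-3}$. Lemma~\ref{l:low} applies to each group $n(i)\le n<n(i+1)$. So \eqref{e:sw}, with $m_i=(i+2)^{-2}$, gives
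\begin{equation}\label{e:groups}
\Bigl|\Bigl\{x:\sup_{I\ni x}\Lo_I(x)>2\Bigr\}\Bigr|\ll\sum_i\log(i+2)\sum_{n(i)\le n<n(i+1)}\|F_n\|_1.
\end{equation}
Write $x_i=R_{n(i)}$. Since $D(t)\ll\log\log t$, we have $x_i\le(\log x_{i+1})^C$. Using this twice, $x_i\le c_0\log x_{i+2}<D(x_{i+3})$. So $D^*(x_i)\ge i/3$. If $n\ge n(i)$, then $f\ge e^{R_{n-3}}\ge x_i$ on the support of $F_n$. Hence \eqref{e:groups} is $\ll\sum\Phi(f)$, and $|\{M^*f>C\}|\ll\sum\Phi(f)$.

If $f$ is a multiple of an indicator, only one $F_n$ is nonzero, and Lemma~\ref{l:low} gives the bound $O(\|f\|_1)$ directly. As $\Phi(2t)\ll\Phi(t)$, rescaling gives \eqref{e:rwt} and \eqref{e:orl} for $M^*$.

To return to $A^*$, note that $w(n)\le\sum_{a\mid n}w(a)w_0(n/a)$, the sum being over squarefull $a$. Also $V(N/a)\ll V(N)\log2a$. By \eqref{e:lower},
\begin{equation}\label{e:sqfull}
A^*f\ll\sum_{a\text{ squarefull}}m_aM_a^*f,\qquad m_a=c\,\frac{\tau(a)^B\log2a}a,
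\end{equation}
where $M_a^*$ is $M^*$ acting along each residue class mod $a$. We choose $c$ so that $\sum m_a\le1$, and we have $\sum m_a\log1/m_a<\infty$. For $s\ge m_a$, the estimate for $M^*$ gives $|\{m_aM^*_af>s\}|\ll(m_a/s)\sum\Phi(f)$. For a multiple of an indicator, $\sum\Phi(f)$ can be replaced by $\|f\|_1$. Now apply \eqref{e:sw} and rescale.
\end{proof}

\section{Proof of the Pointwise Ergodic Theorem}\label{s:pet}

By Calder\'on's transference principle, Theorem~\ref{t:max} holds in every system. By interpolation, $A^*$ is bounded on $L^p$ for $p>1$. In view of \eqref{e:orl}, it is enough to prove Theorem~\ref{t:pet} for bounded $f$. The conditional expectation of $f$ on the factor generated by the rational eigenfunctions is an $L^2$ limit of periodic functions. Its averages converge under \eqref{e:res}, and it is constant if $T$ is totally ergodic.

So assume that $|f|\le1$, and that the spectral measure of $f$ has no atom at a rational. We show that $A_Nf\to0$ almost everywhere. Sort the integers $n$ by their squarefull part $a$. This writes $A_Nf$ as a combination of averages for the $T^a$, with weights $\mu^2w\one_{(\cdot,a)=1}$ and coefficients $O(m_a)$. By dominated convergence, we may assume that $w$ is supported on squarefree integers, so that $w\le w_0$. By \eqref{e:shiu}, it suffices to let $N$ run over the numbers $2^{j/s}$, for each fixed $s$. Constants may now depend on $s$. A kernel $K$ acts by $Kg=\sum K(n)g\circ T^n$, and a multiplier $\varpi$ acts by the spectral theorem.

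\subsection{A Bilinear Decomposition}
Let $y_0$ be large, $\log y_{l+1}=(\log y_l)^2$, and $Q_l=y_{l+1}^2$. Let $\omega_l(n)$ count the prime factors of $n$ in $(y_l,y_{l+1}]$. Let $L=L(N)$ be the least $l$ with $y_l\ge(\log N)^{20}$. We only consider $N$ with $L\ge1$. Then $\log Q_L\ll(\log\log N)^4$.

Let $K_N$ be the kernel of $A_N$, restricted to the $n$ with $\omega_l(n)\ge1$ for all $l\le L$. By \eqref{e:shiu} and \eqref{e:class}, the omitted mass is
\begin{equation}\label{e:omit}
\ll\sum_l\exp\Bigl(-\sum_{y_l<p\le y_{l+1}}\frac{w(p)}p\Bigr)\ll(\log y_0)^{-1/B}.
\end{equation}

Fix $l\le L$. For squarefree $n\le N$, Ramar\'e's identity reads
\[
W(N)K_N(n)=\sum_{n=pm,\ y_l<p\le y_{l+1}}w(p)w(m)\beta(m).
\]
Here $\beta(m)=1/(1+\omega_l(m))$ if $\omega_{l'}(m)\ge1$ for all other $l'\le L$, and $\beta(m)=0$ otherwise. Put $\eta=y_l^{-1/2}$, and cut the range of $p$ into slices $(P,(1+\eta)P]$, where $P=y_l(1+\eta)^i$. On a slice, let $m$ run over all $m\le M=\lfloor N/P\rfloor$ with $w(m)\le V(M)(\log M)^b$. Call the resulting kernel $K_{N,l}$.

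The two kernels differ by terms with $N<pm\le(1+\eta)N$, with $p\mid m$, or with $w(m)$ large. So \eqref{e:shiu} and \eqref{e:mom} give
\begin{equation}\label{e:Kerr}
|K_N-K_{N,l}|\le\frac{w_l\one_{[1,2N]}}{W(N)},\qquad\|K_N-K_{N,l}\|_1\ll y_l^{-1/3}+(\log N)^{-10}.
\end{equation}
In this section $w_l$ denotes the weight $n\mapsto2^{(B+1)\omega_l(n)}\prod_{p\mid n}w(p)$. It satisfies \eqref{e:class} with $2B+1$ in place of $B$, and its sum up to $2N$ is $\ll(\log y_l)^CW(N)$.

Apply Lemma~\ref{l:maj} at scale $M$, with $\lambda=(\log M)^b$ and $R=\exp((\log\log M)^5)\ge Q_L^{100}$. Put $\nu=C\Omega_R+\mathcal E_\lambda$. For any function $F$ on $\Z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\sum_nK_{N,l}(n)F(n)\ll\eta\sum_{\text{slices}}\Bigl(\frac1M\sum_{m\le M}\nu(m)\Bigl|\frac1{\eta P}\sum_{p\text{ in the slice}}w(p)F(pm)\Bigr|^2\Bigr)^{1/2}.
\end{equation}
There are $O(\eta^{-1}\log y_{l+1})$ slices.

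We need two facts about $\hat\nu(\alpha)=M^{-1}\sum_{m\le M}\nu(m)e(m\alpha)$. First,
\begin{equation}\label{e:nu1}
\hat\nu(\alpha)=C\,\E\,\Omega_R(z)e(\alpha z)+O(R^{-1/4})\quad\text{if $\alpha$ is rational, with denominator at most $R$.}
\end{equation}
Second,
\begin{equation}\label{e:nu2}
\hat\nu(\alpha)\ll y_l^{-1/4}\quad\text{unless $|\alpha-a/q|\le y_l/M$ for some $q\le y_l$.}
\end{equation}
Indeed, $\mathcal E_\lambda$ contributes $O(R^{-1/4})$ for every $\alpha$, by \eqref{e:mb} and \eqref{e:mc}. Truncating $\Omega_R$ at height $R$ is harmless by \eqref{e:mom}, and then \eqref{e:brun} gives \eqref{e:nu1}. In the same way, \eqref{e:brun} evaluates the correlations of $\Omega_R$, and with \eqref{e:sing} it gives
\[
\Bigl|\sum_{m\le M}\Omega_R(m)e(m\alpha)\Bigr|^2\le\sum_{q\mid P(R)}\rho(q)^2\sum_{a\bmod q}\Bigl|\sum_{m\le M}e\bigl(m(\alpha-a/q)\bigr)\Bigr|^2+O(M^2R^{-1/2}).
\]
The sum over $a$ is always at most $M^2+qM$. For $q\le y_l$ and $\alpha$ as in \eqref{e:nu2}, it is $\ll(M/y_l)^2+q^2$. This proves \eqref{e:nu2}.

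Take $F(n)=e(n\xi)$ in \eqref{e:cs}, expand the square, and apply \eqref{e:nu2} to $\alpha=(p-p')\xi$ for $p\ne p'$. With \eqref{e:Kerr}, we conclude that
\begin{equation}\label{e:minor}
\sum_nK_N(n)e(n\xi)\ll y_l^{-1/10}+(\log N)^{-2}\quad\text{unless $\Bigl|\xi-\frac aq\Bigr|\le\frac{Q_l}{2N}$ for some $q\le Q_l$.}
\end{equation}

\subsection{Conclusion of the Proof}
Fix a smooth $\chi$ with $\one_{[-1/2,1/2]}\le\chi\le\one_{[-1,1]}$. Let $\varpi_{Q,\theta}(\xi)=\sum_\alpha\chi((\xi-\alpha)/\theta)$, summed over the fractions $\alpha$ mod $1$ with denominator at most $Q$. Put
\begin{gather*}
\Pi_{l,N}=\varpi_{Q_l,Q_l/N},\qquad\Gamma_{l,N}=\varpi_{Q_{l+1},\theta}-\varpi_{Q_l,\theta}\quad\text{with }\theta=Q_{l+1}^{-5}/N,\\
\Upsilon_{l,N}=\Pi_{l+1,N}-\Pi_{l,N}-\Gamma_{l,N}.
\end{gather*}
Then
\[
f=\Pi_{0,N}f+(1-\Pi_{L,N})f+\sum_{l<L}\Upsilon_{l,N}f+\sum_{l<L}\Gamma_{l,N}f.
\]
We apply $K_N$ to the four terms in turn.

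For rational $\alpha$, Birkhoff's theorem gives $\sum_{0\le\pm j\le J}e(-\alpha j)f(T^jx)=o(J)$ almost everywhere. Summing by parts, $\Pi_{0,N}f(T^nx)\to0$ uniformly in $n\le N$. So the first term tends to zero.

By \eqref{e:minor} with $l=L$, the second term has $L^2$ norm $\ll(\log N)^{-2}$. It too tends to zero almost everywhere.

The multiplier $\Upsilon_{l,N}$ vanishes on the arcs excluded in \eqref{e:minor}. On its support, the distance to the nearest fraction with denominator at most $Q_{l+1}$ lies between $\theta/2$ and $Q_{l+1}/N$. So each $\xi$ is in the support for $O(\log Q_{l+1})$ values of $N$, and
\[
\Bigl\|\sup_{N:L(N)>l}|K_N\Upsilon_{l,N}f|\Bigr\|_2\ll y_l^{-1/10}(\log Q_{l+1})^{1/2}\ll y_l^{-1/11}.
\]

For the fourth term write $Q=Q_{l+1}$ and $\Gamma_{l,N}f=\sum_\alpha G_{\alpha,N}$, where $G_{\alpha,N}$ comes from the bump at $\alpha$. The denominators of these $\alpha$ lie in $(Q_l,Q]$. Let $\sigma_\alpha$ be the spectral mass of $f$ within $Q^{-2}/2$ of $\alpha$, so that $\sum\sigma_\alpha\le1$. Bourgain's multi-frequency inequality \cite[\S4]{B} gives, for any numbers $b_\alpha$,
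\begin{equation}\label{e:bmf}
\Bigl\|\sup_N\Bigl|\sum_\alpha b_\alpha G_{\alpha,N}\Bigr|\Bigr\|_2^2\ll(\log Q)^4\sum_\alpha|b_\alpha|^2\sigma_\alpha.
\end{equation}
Let $g=\sup_N|\Gamma_{l,N}f|$, and let $A_l^*$ be the maximal operator for the weight in \eqref{e:Kerr}. By H\"older's inequality, for $L(N)>l$,
\[
|(K_N-K_{N,l})\Gamma_{l,N}f|\ll y_l^{-1/9}(\log y_l)^C\bigl(A_l^*(g^{3/2})\bigr)^{2/3}.
\]
As $A_l^*$ is bounded on $L^{4/3}$ uniformly in $l$, the right side has $L^2$ norm $\ll y_l^{-1/11}$.

That leaves $K_{N,l}\Gamma_{l,N}f$. We have $G_{\alpha,N}\ll1$, and $G_{\alpha,N}(T^nx)=e(\alpha n)G_{\alpha,N}(x)+O(Q^{-5})$ for $0\le n\le2N$. Use \eqref{e:cs} with $F(n)=\sum_\alpha e(\alpha n)G_{\alpha,N}(x)$, and evaluate the sum over $m$ by \eqref{e:nu1}. With $b_\alpha(z)=(\eta P)^{-1}\sum_pw(p)e(\alpha pz)$, summed over the slice, we get
\[
|K_{N,l}\Gamma_{l,N}f|\ll Q^{-1}+\eta\sum_{\text{slices}}\Bigl(\E\,\Omega_Q(z)\Bigl|\sum_\alpha b_\alpha(z)G_{\alpha,N}\Bigr|^2\Bigr)^{1/2}.
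\]
We replaced $\Omega_R$ by $\Omega_Q$, since the $b_\alpha$ involve only primes up to $Q$. Now $N$ appears only in $G_{\alpha,N}$, so \eqref{e:bmf} applies for each $z$. For $p\ne p'$, the denominator of $(p-p')\alpha$ is at least $y_{l+1}$. Hence
\[
\E\,\Omega_Q|b_\alpha|^2\ll(\eta P)^{-1}+y_{l+1}^{-1/2}\ll y_l^{-1/2}.
\]
So the supremum over $N$ again has $L^2$ norm $\ll y_l^{-1/11}$.

Summing over $l$, and recalling \eqref{e:omit}, we have $\|\limsup_N|A_Nf|\|_2\ll(\log y_0)^{-1/B}$. Let $y_0\to\infty$. This proves Theorem~\ref{t:pet}.

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

In this section, $\E$ and $\PP$ denote the mean and the density of periodic functions and sets.

\begin{proposition}\label{p:ex}
For each large $G$ there is a periodic $f\ge0$ on $\Z$ with
\[
\E f\ll1,\qquad\PP(A^*f\ge cG)\ge c,\qquad\log D_0^*(\|f\|_\infty)\ll G\log G.
\]
\end{proposition}

\begin{proof}
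Put $\theta=1/G$. Take the rooted tree of depth $G$ in which each inner vertex has $2G^2$ ordered children. Number the vertices other than the root $1,\dots,K$, so that each vertex follows its descendants, and the subtrees of siblings come in order. Then $\log K\ll G\log G$.

\smallskip\noindent\emph{The moduli.}
Let $y_{K+1}=K$. For $v=K,\dots,1$, let $y_v$ be least with $D_0(y_v)\ge10y_{v+1}$. Let $q_v$ be the product of the primes in $(y_{v+1},y_v]$ with $w(p)=0$. Then $\gamma_v=\phi(q_v)/q_v\le e^{-9y_{v+1}}$. Put $h_v=\lceil\theta/\gamma_v\rceil$, and define functions and sets mod $q_v$ by
\begin{gather*}
s_v(x)=|\{0\le u<h_v:(x-u,q_v)=1\}|,\qquad V_v=\{s_v\ge1\},\\
k_v=\phi(q_v)\one_{[0,h_v)+q_v\Z},\qquad g_v(x)=\frac1{\phi(q_v)}\sum_{\substack{n\bmod q_v\\(n,q_v)=1}}\one_{V_v^c}(x-n).
\end{gather*}
Those with different indices are independent. The mean of $k_v(x-n)$ over reduced residues $n$ is $s_v(x)$. In particular, if $(n,q_v)=1$ and $k_v(x-n)\ne0$, then $x\in V_v$.

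We have $\E k_v=\E s_v=\gamma_vh_v$, and
\[
\E s_v(s_v-1)\le\gamma_v^2\sum_{u\ne u'}\frac{|u-u'|}{\phi(|u-u'|)}\ll\theta^2.
\]
So $\pi_v=\PP(V_v)$, $\E s_v$ and $\E s_v^2$ are all $\theta+O(\theta^2)$. The nontrivial Fourier coefficients of the uniform measure on reduced residues are at most $1/K$ in size. Hence
\begin{equation}\label{e:g}
\E g_v=1-\pi_v,\qquad\|g_v-\E g_v\|_2\le\theta^2.
\end{equation}

\smallskip\noindent\emph{The function.}
For a leaf $j$, let $\mathcal A(j)$ consist of $j$ and its ancestors other than the root. Let $\mathcal B(j)$ consist of the earlier siblings of the members of $\mathcal A(j)$. Set
\[
E_j=\bigcap_{v\in\mathcal A(j)}V_v\cap\bigcap_{v\in\mathcal B(j)}V_v^c,\qquad f_j=\prod_{v\in\mathcal A(j)}k_v\prod_{v\in\mathcal B(j)}\one_{V_v^c},\qquad f=\sum_jf_j.
\]
Think of a walk which starts at the root, and always moves to the first child $v$ with $x\in V_v$. Then $E_j$ is the event that it ends at $j$, so these events are disjoint. Also $\E f_j\le(1+C\theta)^G\PP(E_j)$, so $\E f\ll1$.

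We have $D_0(D_0(y_v))\le y_{v+1}$ and $\|f\|_\infty\le e^{3y_1}$. So $D_0^*(\|f\|_\infty)\ll K$, which is the last claim.

Let $\mathcal T$ be the set of leaves $t$ for which each member of $\mathcal A(t)$ is in the first half of its family of siblings. Among $G^2$ given vertices, some $V_v$ occurs except with probability $e^{-G/2}$. Hence $\sum_{t\in\mathcal T}\PP(E_t)\ge1/2$.

On $E_t$, we use the scale $N_t=(\prod_{v\ge t}q_v)^2\le e^{4y_t}$. Let $\kappa_t$ be the kernel of $A_{N_t}$ restricted to squarefree integers. Its support is coprime to every $q_v$, and its mass is $\gg1$ by \eqref{e:lower}. By \eqref{e:shiu},
\begin{equation}\label{e:dom}
\text{modulo $\textstyle\prod_{v\ge t}q_v$,\quad $\kappa_t\le C\cdot$(the uniform probability on reduced residues).}
\end{equation}
Let $S_t(x)$ be the sum $\sum_{j>t}\sum_n\kappa_t(n)f_j(x-n)$, modified by evaluating the factors of index $v<t$ at $x$ in place of $x-n$. These factors are all of the form $\one_{V_v^c}$. The set of $x$ where such a factor is not constant on $[x-e^{4y_{v+1}},x]$ has density $\ll\gamma_ve^{4y_{v+1}}\le e^{-5K}$. So, off a set of density $o(1)$, we have $A^*f\ge S_t$ for all $t$. By the Paley--Zygmund inequality, it suffices to show that for $t\in\mathcal T$,
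\begin{equation}\label{e:moments}
\E\,\one_{E_t}S_t\gg G\,\PP(E_t),\qquad\E\,\one_{E_t}S_t^2\ll G^2\,\PP(E_t).
\end{equation}

\smallskip\noindent\emph{The moments.}
Write $S_t=\sum_{v\in\mathcal A(t)}S_{t,v}$, where $S_{t,v}$ collects the leaves $j$ lying in the subtrees of the later siblings of $v$. Fix $v$, such a $j$, and $n$ in the support of $\kappa_t$. The indices shared by $E_t$ and $f_j$ are of three kinds. A common ancestor $a$ contributes $\E\one_{V_a}(x)k_a(x-n)=\E k_a\ge\pi_a$ to the first moment. A common earlier sibling $a$ has $a<t$, and contributes $1-\pi_a$. The vertex $v$ contributes $\PP(x\in V_v,\ x-n\notin V_v)$.

The other factors of $f_j$ are independent of these and of $E_t$. Their means, summed over $j$, are at least the probability that the walk reaches a leaf when started among the later siblings of $v$. This is at least $1/2$. By \eqref{e:dom} and \eqref{e:g},
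\[
\sum_n\kappa_t(n)\,\PP(x-n\in V_v\mid x\in V_v)\ll\pi_v^{-1}\E\,\one_{V_v}(1-g_v)\ll\theta.
\]
So $\E\one_{E_t}S_{t,v}\gg\PP(E_t)$. Summing over $v$ gives the first half of \eqref{e:moments}.

For a run $\mathcal V$ of consecutive siblings, define recursively
\[
Z(\mathcal V)=\sum_{a\in\mathcal V}s_aZ_a\prod_{a'\in\mathcal V,\ a'<a}g_{a'}.
\]
Here $Z_a=1$ for a leaf, and otherwise $Z_a=Z(\text{children of }a)$. With $r_a=\prod_{a'<a}(1-\pi_{a'})$, the product being over $\mathcal V$, telescoping gives $\sum r_a\pi_a\le1$ and $\sum r_a^2\pi_a\le\frac12+O(\theta)$. The first bound gives $\E Z(\mathcal V)\le(1+C\theta)^G\ll1$. In $\E Z(\mathcal V)^2$, the off-diagonal terms then total $O(1)$, because $0\le g_a\le1$. For the diagonal terms we use the second bound and \eqref{e:g}. Thus
\[
\E Z(\mathcal V)^2\le\tfrac23\max_a\E Z_a^2+C,
\]
and by induction all these second moments are $O(1)$.

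By \eqref{e:dom}, $S_{t,v}\ll Z(\mathcal V)\prod_as_a$, where $\mathcal V$ is the run of later siblings of $v$, and $a$ ranges over the members of $\mathcal A(t)$ above $v$. The factor $Z(\mathcal V)$ is independent of $E_t$ and of the $s_a$. So $\E\one_{E_t}S_{t,v}^2\ll(1+C\theta)^G\PP(E_t)\ll\PP(E_t)$. The triangle inequality gives the second half of \eqref{e:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $f^G$ be the function from Proposition~\ref{p:ex}. Since $\|f^G\|_\infty\ge cG\to\infty$, the hypothesis gives $\psi(\|f^G\|_\infty)=o(G)$. Choose $G_i\ge i$ with $i\,\psi(\|f^{G_i}\|_\infty)\le2^{-i}G_i$. The construction uses only finitely many scales. So we may copy $x\mapsto(i/G_i)f^{G_i}(-x)$ onto a tall Rokhlin tower that covers most of the space. This gives $F_i\ge0$ with $\int F_i\psi(F_i)\ll2^{-i}$, and $A^*F_i\ge ci$ on a set of measure $\gg1$. Then $f=\sup_iF_i$ has $\int f\psi(f)<\infty$. The points that lie in infinitely many of these sets form a set of positive measure, and there $A^*f=\infty$.
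\end{proof}

\end{document}
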